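\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, dsfont, euscript, enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\BB}{\EuScript{B}}
\newcommand{\CC}{\EuScript{C}}
\newcommand{\DD}{\EuScript{D}}
\newcommand{\FF}{\EuScript{F}}
\newcommand{\GG}{\EuScript{G}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\one}{\mathds{1}}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ol}{\overline}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\irr}{\operatorname{Irr}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Rep}{\operatorname{Rep}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
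\newtheorem*{TI}{Theorem I}
\newtheorem*{TII}{Theorem II}
\newtheorem*{TIII}{Theorem III}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{enumeri}
{\begin{enumerate}[label=\rm{(\roman*)}, leftmargin=22pt, labelsep=3pt]}
{\end{enumerate}}

\title{Schur-Weyl Duality for Condensable Algebras Without Semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a condensable algebra of moderate growth in a complex ribbon tensor category, which need not be semisimple, finite or nondegenerate. We prove that $A$ is a semisimple object, and that its multiplicity spaces are inequivalent irreducible modules for the fusion action of a canonical finite tensor category $\EuScript{G}$ of $A$-bimodules. Taking invariants gives a Galois correspondence that accounts for every subalgebra of $A$. If the growth rate of $A$ is at most an integer $n$, then the Frobenius-Perron dimension of $\EuScript{G}$ is at most $n!$, and this bound is attained. These results extend theorems of Dong, Ng, Ren and Xu on modular fusion categories, and they apply to extensions of logarithmic vertex operator algebras.
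\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the generalized symmetries of commutative algebras in tensor categories such as those arising from nonrational conformal field theory.

The model is orbifold theory. If a finite group $G$ acts faithfully on a simple vertex operator algebra (VOA) $A$, then
$$A=\bigoplus_{W\in\irr(G)}W\ot A_W$$
with inequivalent irreducible $A^G$-modules $A_W$ \cite{DLM}, and the subVOAs containing $A^G$ correspond to the subgroups of $G$ \cite{DM,HMT}. Neither statement requires rationality. In particular, $A$ is a completely reducible $A^G$-module even when $A^G$ is logarithmic.

Dong, Ng, Ren and Xu \cite{DNRX} replaced the group by a fusion category. For a condensable algebra $A$ in a modular fusion category $\CC$, they let the category $\CC_A$ of $A$-modules act on $A$. They showed that the multiplicity spaces of $A$ are inequivalent irreducible modules for the fusion algebra, and deduced a Galois correspondence when $\CC$ is pseudounitary. They later removed the pseudounitarity \cite{DNRX2}. For VOAs $U\subset A$, this setting amounts to $U$ being rational and $C_2$-cofinite, so that the complete reducibility of $A$ is part of the hypotheses. We show that the semisimplicity, the finiteness and the nondegeneracy of $\CC$ can all be dispensed with.

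To state the results, let $\CC$ be any ribbon tensor category over $\BC$, with dimension function $d$. We call an algebra $A\in\CC$ \emph{condensable} if it is connected, commutative and separable, and has trivial twist. This includes the algebras of \cite{DNRX}. We say that $A$ has \emph{moderate growth} if
$$\g(A)=\limsup_{n\to\infty}\ \operatorname{length}(A^{\ot n})^{1/n}$$
is finite, which is automatic when $\CC$ has finitely many simple objects.

The category $\CC_A$ is too small in this generality: if $\CC$ is symmetric, it acts by scalars. Instead, let $\langle A\rangle$ be the tensor subcategory generated by $A$, and let $\GG=\GG(A)$ be the category of $A$-bimodules in $\langle A\rangle$. The bimodules $Y$ whose left action is the right action composed with the braiding $c_{A,Y}$ form a tensor subcategory $\GG_0$. The formula of \cite{DNRX} defines a \emph{fusion action}
$$\rho:K(\GG)\to\CC(A,A)$$
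of the complexified Grothendieck ring. Thus $K(\GG)$ acts on each space $W_x=\CC(x,A)$. We write $d_A(Y)=d(Y)/d(A)$.

Our main result is the following duality.

\begin{TI}
Let $A$ be a condensable algebra of moderate growth in a ribbon tensor category $\CC$ over $\BC$.
\begin{enumeri}
\item We have $d(A)\ge1$, and $A$ is a semisimple object of $\CC$. Thus
$$A=\bigoplus_{x\in\irr(\CC)}W_x\ot x.$$
\item The map $\rho$ is surjective, and the nonzero $W_x$ with $x\in\irr(\CC)$ are pairwise inequivalent irreducible $K(\GG)$-modules.
\item If $\langle A\rangle$ is semisimple, then $\GG$ is a fusion category and
$$e_\one=\frac{1}{\dim(\GG_0)}\sum_{X\in\irr(\GG_0)}d_A(X)X$$
is a central idempotent of $K(\GG)$. The kernel of $\rho$ is $(1-e_\one)K(\GG)$, and $e_\one K(\GG)\cong\CC(A,A)$.
\item In general, let $\ol A$ be the image of $A$ in the semisimplification of $\CC$. The fusion category $\GG(\ol A)$ acts on $A$, and the conclusions of {\rm(ii)} and {\rm(iii)} hold for this action.
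\end{enumeri}
\end{TI}

The ribbon structure is only a convenience. Every commutative separable algebra of moderate growth in a braided tensor category over $\BC$ is a semisimple object (Theorem \ref{t:ss}). Examples in Section \ref{s:ex} show that this fails if any one of commutativity, separability, moderate growth or characteristic zero is omitted.

The proof in \cite{DNRX} rests on the modular group action on generalized Frobenius-Schur indicators, which is not available here. With bimodules the surjectivity of $\rho$ is easy, and the difficulty lies in (i). We first prove that $\langle A\rangle$ is finite. Applied in the center of a semisimplification, this allows us to use the positivity argument of Etingof, Nikshych and Ostrik \cite[Thm.~2.3]{ENO}. We then show that the left center of $A\ot A$ is again separable, and argue by induction on $\g(A)$.

The operators $\rho(Y)$ have earlier origins. After normalization, they form the hypergroup studied by Bischoff \cite{Bi} for conformal nets and by Riesen \cite{Ri} for rational VOAs; see also \cite{GR}. The description of this hypergroup by cosets in a category of bimodules is found in \cite{Bi}.

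We use the duality to obtain a Galois correspondence. For a tensor subcategory $\BB$ of $\GG$, let $A^\BB$ be the largest subobject of $A$ on which every $Y\in\BB$ acts as $d_A(Y)$. The category $\GG$ plays the part of the Galois group of a normal closure, and it obeys the same bound.

\begin{TII}
Let $A$ be as in Theorem {\rm I}, and let $\g=\g(A)$.
\begin{enumeri}
\item $\GG$ is a finite tensor category, and
$$\FPdim(\GG)\le\g(\g-1)\cdots(\g-\lfloor\g\rfloor+1).$$
In particular $\FPdim(\GG)\le n!$ if $\g\le n$. Equality occurs for every integer $n\ge1$.
\item The map $\BB\mapsto A^\BB$ is an order-reversing bijection from the tensor subcategories of $\GG$ containing $\GG_0$ onto the subalgebras of $A$. Every subalgebra is condensable, $A^{\GG_0}=A$ and $A^\GG=\one$. If $\langle A\rangle$ is semisimple, then $\dim(\BB)=\dim(\GG)/d(A^\BB)$.
\end{enumeri}
\end{TII}

Correspondences between subalgebras and subcategories go back to \cite[Thm.~4.10]{DMNO}, and Shimizu and Yadav \cite{SY2} have established one for braided finite tensor categories. These are constructed with adjoint functors. The point of (ii) is that $\CC$ need not be finite and that the subalgebras are the invariants of the fusion action. Part (i) appears to be new even for modular fusion categories. It cannot be proved by passing to a Galois closure, which in the fusion case exists only when $c_{A,A}^2=\id$ \cite[Thm.~4.2]{Gr}. We do not know whether $\GG$ itself is always semisimple; see Subsection \ref{ss:open}.

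Finally we turn to VOAs. Let $U$ be a simple VOA. Let $\CC$ be a full subcategory of grading-restricted generalized $U$-modules, closed under subquotients, which is a ribbon tensor category for the vertex algebraic tensor product and the twist $e^{2\pi iL(0)}$. Assume either that $\CC$ has finitely many simple objects, or that it is semisimple and consists of $C_1$-cofinite modules. The first case covers $C_2$-cofinite VOAs with ribbon module categories, rational or not; see \cite{Mc} for their rigidity.

\begin{TIII}
Let $A\in\CC$ be a simple VOA containing $U$ as a subVOA with the same conformal vector, and suppose that $d(A)\ne0$.
\begin{enumeri}
\item $A$ is a completely reducible $U$-module.
\item The nonzero multiplicity spaces of $A$ are inequivalent irreducible $K(\GG)$-modules.
\item The subVOAs of $A$ containing $U$ correspond bijectively, by $\BB\mapsto A^\BB$, to the tensor subcategories of $\GG$ containing $\GG_0$. In particular $U=A^\GG$.
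\end{enumeri}
\end{TIII}

\section{Basic facts on tensor categories and \'etale algebras}

This section fixes the notation and collects the results that we quote. Our general reference is \cite{EGNO}.

\subsection{Conventions and quoted results}
A tensor category is a locally finite $\BC$-linear abelian rigid monoidal category with simple unit $\one$, and we take it to be strict. Tensor subcategories are full and closed under subquotients, direct sums, tensor products and duals. We write $\CC(x,y)$ for a morphism space, $[x:y]$ for a composition multiplicity, $c$ for the braiding, $\theta$ for the twist, and often $1$ for an identity morphism. Traces and partial traces are additive on exact sequences. In particular, nilpotent endomorphisms have trace zero.

An algebra $B$ in a finite tensor category $\DD$ is \emph{exact} if $P\ot Y$ is a projective $B$-module for every projective $P\in\DD$ and every $Y\in\DD_B$. Separable algebras are exact. We use the following facts.
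\begin{enumerate}[label=(F\arabic*), leftmargin=28pt]
\item An algebra in $\DD$ is exact if and only if it has no nonzero nilpotent ideal, if and only if it is a finite product of simple algebras \cite[Thm.~7.1]{CSZ}.
\item If $B$ is exact, then $\ot_B$ is exact in each variable. If $B$ is simple and $Y$ is a nonzero left $B$-module, then every left $B$-module is a subquotient of $Y\ot x$ for some $x\in\DD$. The bimodules over a simple algebra form a finite tensor category of Frobenius-Perron dimension $\FPdim(\DD)$. See \cite{EO1} or \cite[Ch.~7]{EGNO}.
\item If $\DD$ is braided and $B$ is simple and commutative, then $\DD_B$ is a finite tensor category, and its subcategory $\DD_B^0$ of local modules is a braided finite tensor category \cite[Thm.~B]{SY1}.
\item If left and right traces agree in a pivotal tensor category, then its quotient by the negligible morphisms is a semisimple spherical tensor category, called the \emph{semisimplification} \cite{BW,EO2}. The quotient functor $x\mapsto\ol x$ is monoidal, full and surjective on objects. It preserves dimensions and does not increase lengths.
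\end{enumerate}

\subsection{\'Etale algebras}
Let $(A,m,u)$ be a commutative algebra in a braided tensor category $\CC$. It is \emph{connected} if $\dim\CC(\one,A)=1$, which holds whenever $A$ is simple. A morphism $e:\one\to A\ot A$ is a \emph{Casimir element} if
$$\Delta:=(m\ot1)(1\ot e)=(1\ot m)(e\ot1).$$
The algebra $A$ is \emph{\'etale} if it is separable, that is, if it has a Casimir element with $me=u$. Define
$$\e=\ev_A\,c_{A,A^*}(m\ot1)(1\ot\coev_A):A\to\one.$$
If $\CC$ is ribbon and $\theta_A=\id$, then $\e$ is the partial trace of $m$, and $\e u=d(A)$. The next lemma is essentially known (cf. \cite{KO,FFRS}).

\begin{lem}\label{l:frob}
Let $A$ be a commutative algebra in $\CC$.
\begin{enumeri}
\item If $e$ is a Casimir element, then so is $ce$, and $(1\ot\e)e=me$.
\item Let $\eta:A\to\one$ be nonzero. If $A$ is simple, the pairing $\eta m$ is nondegenerate. Whenever $\eta m$ is nondegenerate, its copairing $e$ is a Casimir element with $ce=e$ and $c\Delta=\Delta$.
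\item If $e$ is a Casimir element with $me=u$, then $\e m$ is nondegenerate with copairing $e$.
\item Let $\CC$ be ribbon and $A$ connected, with $\theta_A=\id$ and $d(A)\neq0$. If some pairing $\eta m$ is nondegenerate, then $A$ is condensable.
\end{enumeri}
\end{lem}
\begin{proof}
(i) The naturality of $c$ and the equality $mc=m$ give
$$c(1\ot m)(e\ot1)=(m\ot1)(c\ot1)(1\ot c)(ce\ot1)=(m\ot1)(1\ot ce).$$
Likewise $c(m\ot1)(1\ot e)=(1\ot m)(ce\ot1)$. So $ce$ is a Casimir element, with associated map $c\Delta$. Naturality also gives $(1\ot\ev c)(e\ot1)=(\ev\ot1)(1\ot ce)$ as maps $A^*\to A$. Hence
$$(1\ot\e)e=(1\ot\ev c)(\Delta\ot1)\coev=(m\ot\ev c)(1\ot e\ot1)\coev=mce=me.$$

(ii) The radical of $\eta m$ is a proper ideal, which proves the first claim. A morphism $e$ is a copairing for $\eta m$ if and only if it is a Casimir element with $(1\ot\eta)e=u=(\eta\ot1)e$. By (i) these conditions pass to $ce$, and the copairing is unique.

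(iii) By (i), $(1\ot\e)e=u$ and $(\e\ot1)e=(1\ot\e)ce=u$.

(iv) The copairing satisfies $\eta me=(\eta\ot\e)e=\e u\neq0$. So $me$ is a nonzero multiple of $u$.
\end{proof}

Part (iv) shows that the condensable algebras of \cite{DNRX} are condensable in our sense. For an \'etale algebra, $e$ will always be the element in (iii). Such an algebra is self-dual, so $\langle A\rangle$ consists of the subquotients of finite sums of the objects $A^n:=A^{\ot n}$.

\begin{lem}\label{l:cover}
Let $A$ be a connected \'etale algebra in a braided tensor category. There is a condensable algebra $\tilde A$ in a ribbon tensor category with the same subobjects, the same endomorphisms and the same scalar $\e u$ as $A$, and with $\g(\tilde A)\le\g(A)$.
\end{lem}
\begin{proof}
Consider the pairs $(x,t)$ with $t$ an automorphism of $x$, with the tensor product
$$(x,t)\ot(y,t')=(x\ot y,(t\ot t')c_{y,x}c_{x,y}).$$
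The Drinfeld isomorphism identifies this category with the pivotal cover \cite{Sh}. It is a braided tensor category with the twist $\theta_{(x,t)}=t$. Since $mc=m$ and $ce=e$, the pair $\tilde A=(A,\id)$ is an \'etale algebra. The objects satisfying $\theta_{x^*}=\theta_x^*$ form a tensor subcategory. It contains $\tilde A$, which is self-dual and has trivial twist.
\end{proof}

\section{The tensor category generated by an \'etale algebra}

In this section $A$ is a nonzero \'etale algebra of moderate growth in a braided tensor category, and $\DD=\langle A\rangle$. We do not assume that $A$ is connected. We prove that $\DD$ is finite and bound its dimension. The guiding example is the algebra of functions on a finite set, where a sufficiently long tuple of points must contain a repetition.

\subsection{Multiple modules}
A \emph{weight of rate $\beta$} is a real function $\phi$ on the objects of $\DD$ which is additive on exact sequences, is positive on nonzero objects, and satisfies $\phi(A\ot x)=\beta\phi(x)$.

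\begin{lem}\label{l:weight}
The category $\DD$ has a weight.
\end{lem}
\begin{proof}
For each simple $x\in\DD$ there is $k$ with $[A^k:x]>0$ and $[A^k\ot x:\one]>0$. So the matrix $([A\ot x:y])_{x,y}$ is irreducible. If $\irr(\DD)$ is finite, we take its Perron-Frobenius eigenvector.

Otherwise choose $\beta>\g(A)$, and for simple $y$ put
$$G_y(x)=\sum_{n\ge0}\beta^{-n}[A^n\ot x:y],\qquad \phi_y=G_y/G_y(\one).$$
Then $\phi_y(A\ot x)\le\beta\phi_y(x)$, with equality if $[x:y]=0$. For $x$ and $k$ as above, it follows that $\beta^{-k}\le\phi_y(x)\le\beta^k$. Since $\irr(\DD)$ is countable, $\phi_y$ converges pointwise along some sequence of distinct $y$. The limit is a weight.
\end{proof}

Fix a weight $\phi$. An \emph{$n$-fold module} is an object $M\in\DD$ with $n$ right $A$-module structures $\mu_1,\dots,\mu_n$, with no compatibility required among them. If $y\in\DD$, then $y\ot M$ is again an $n$-fold module. The object $M^+=M\ot A$ is an $(n+1)$-fold module with
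$$\mu_i^+=(\mu_i\ot1)(1\ot c)\quad(i\le n),\qquad \mu_{n+1}^+=1\ot m.$$
Starting from $\one$, this makes $A^n$ an $n$-fold module. A subobject of $M^+$ is \emph{stable} if it is a submodule for $\mu^+_{n+1}$. The maps $\delta_i=(\mu_i\ot1)(1\ot e):M\to M\ot A$ satisfy
\begin{equation}\label{eq:delta}
\mu_i\delta_i=\id=(1\ot\e)\delta_i,\qquad \delta_i\mu_i=(\mu_i\ot1)(1\ot\Delta).
\end{equation}
For $k\le n$ and any subobject $N\subset M$, not necessarily a submodule, put
$$Z_k(N)=(N\ot A)\cap\bigcap_{i\le k}\ker\mu_i,\qquad \kappa_k(N)=\phi(Z_k(N)).$$
Then $Z_k(N)$ is a stable subobject of $M^+$, and $Z_k(y\ot N)=y\ot Z_k(N)$.

\begin{lem}\label{l:kappa}
Let $M$ be an $n$-fold module.
\begin{enumeri}
\item If $f:M\to M'$ is a morphism of $n$-fold modules and $N\subset M$, then
$$\kappa_n(N)\le\kappa_n(N\cap\ker f)+\kappa_n(f(N)),$$
with equality if $f$ is monic.
\item The braiding $c_{A,M}:A\ot M\to M^+$ is an isomorphism for the first $n$ actions. The map $\lambda=\mu_{n+1}^+c_{A,M^+}:A\ot M^+\to M^+$ is a morphism of $(n+1)$-fold modules.
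\item If $N\subset M^+$ is stable, then $\kappa_{n+1}(N)\le\kappa_n(N)-\phi(N\cap Z_n(M))$.
\end{enumeri}
\end{lem}
\begin{proof}
(i) The map $f\ot1$ sends $Z_n(N)$ into $Z_n(f(N))$ with kernel $Z_n(N\cap\ker f)$. It is onto if $f$ is monic.

(ii) The first claim is the naturality of the braiding. For the second, it then suffices to see that $1\ot m:M^{++}\to M^+$ respects the first $n+1$ actions. For $i\le n$ this is again naturality. For $i=n+1$ it is the identity $m(m\ot1)(1\ot c)=m(m\ot1)$.

(iii) The map $\delta=1\ot\Delta$ sends $N$ into $N\ot A$, and $\mu^+_{n+1}\delta=\id$. Since $c\Delta=\Delta$, \eqref{eq:delta} gives $\mu_i^+\delta=\delta_i\mu_i$ for $i\le n$. So $\delta$ embeds $N\cap Z_n(M)$ in $Z_n(N)$, and the image meets $Z_{n+1}(N)$ trivially.
\end{proof}

\begin{prop}\label{p:finite}
The tensor category $\DD$ is finite. There is $k$ such that every object of $\DD$ is a subquotient of a sum of copies of $A^k$.
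\end{prop}
\begin{proof}
Let $\beta$ be the rate of $\phi$. Define $K_n\subset A^n$ by $K_0=\one$ and $K_{n+1}=Z_n(K_n)$. We claim that
\begin{equation}\label{eq:claim}
\kappa_n(N)\le(\beta-n)\phi(N)\quad\text{for all $y\in\DD$ and all $N\subset y\ot K_n$.}
\end{equation}
This is clear for $n=0$. Assume it for $n$, and put $t=\beta-n-1$. By Lemma \ref{l:kappa}(ii), the inequality for $\kappa_n$ also holds for subobjects of $y\ot K_n\ot A$. By Lemma \ref{l:kappa}(iii), $\kappa_{n+1}(N)\le t\phi(N)$ for every stable $N\subset y\ot K_{n+1}$.

We may assume $K_{n+1}\neq0$. Let $s\le\beta$ be the supremum of $\kappa_{n+1}(N)/\phi(N)$ over all $y$ and all nonzero $N\subset y\ot K_{n+1}$, and suppose that $s>t$. For such an $N$, the object $N'=\lambda(A\ot N)$ is stable, and $N\subset N'\subset y\ot K_{n+1}$. The kernel of $A\ot N\to N'$ lies in $(A\ot y)\ot K_{n+1}$. So Lemma \ref{l:kappa}(i) gives
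\begin{align*}
\beta\kappa_{n+1}(N)=\kappa_{n+1}(A\ot N)&\le s\big(\beta\phi(N)-\phi(N')\big)+t\phi(N')\\
&\le\big(s\beta-(s-t)\big)\phi(N).
\end{align*}
Thus $s\le s-(s-t)/\beta$, which is absurd. This proves \eqref{eq:claim}.

It follows that $K_n=0$ for $n>\beta$. By construction, $K_n$ is the intersection of the kernels of $\binom n2$ maps $A^n\to A^{n-1}$. Hence every $A^n$ embeds in a sum of copies of $A^k$, where $k=\lfloor\beta\rfloor$. A locally finite abelian category whose objects are subquotients of sums of copies of one object is finite \cite[Prop.~2.14]{De}.
\end{proof}

\subsection{The factorial bound}
From now on we take $\phi=\FPdim$. Its rate is $\FPdim(A)=\g(A)=:\g$. For a subobject $H$ of an $n$-fold module and a real number $t$, put
$$D_t(H)=\max_{N\subset H}\big(\kappa_n(N)-t\phi(N)\big).$$
Only finitely many pairs $(\kappa_n(N),\phi(N))$ occur, so the maximum exists. The filtration below is of Harder-Narasimhan type \cite{HN}. A statement similar to (ii) for stability conditions is in \cite{DHL}.

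\begin{lem}\label{l:HN}
There is a largest subobject $F^tH$ attaining $D_t(H)$. The function $\phi(F^tH)$ is nonincreasing, $F^0H=H$, and $F^tH=0$ for $t>\g$. Moreover:
\begin{enumeri}
\item $f(F^tH)\subset F^tH'$ for every morphism $f$ of $n$-fold modules with $f(H)\subset H'$.
\item $F^t(y\ot H)=y\ot F^tH$ for $y\in\DD$.
\item $D_t(H)=\int_t^\infty\phi(F^sH)\,ds$, and $\kappa_n(N)\le\int_0^\infty\phi(N\cap F^sH)\,ds$ for $N\subset H$.
\end{enumeri}
\end{lem}
\begin{proof}
Write $\psi=\kappa_n-t\phi$. Let $f$ be as in (i), and let $N\subset H$ and $N'\subset H'$ be maximizers. Applying Lemma \ref{l:kappa}(i) to the map $(f,\id)$ and the subobject $N\oplus N'$, we get
$$\psi(N)+\psi(N')\le\psi(N\cap f^{-1}(N'))+\psi(f(N)+N').$$
So $f(N)+N'$ is a maximizer. For $f=\id$ this shows that $F^tH$ exists, and in general it proves (i). The function $D_t(H)$ is convex and piecewise linear in $t$, with left derivative $-\phi(F^tH)$. Since $\kappa_n$ is monotone and $\kappa_n\le\g\phi$, we obtain the first assertions and the first formula in (iii). The second formula follows from $\kappa_n(N)=D_0(N)$ and $F^sN\subset N\cap F^sH$.

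For (ii), put $g(y)=D_t(y\ot H)$. Clearly $g(y'\ot y)\ge\phi(y')g(y)$. By Lemma \ref{l:kappa}(i), $g$ is subadditive on exact sequences. Choose a simple $x$ for which $r=g(x)/\phi(x)$ is largest. Then $g\le r\phi$. Since $\one$ occurs in $x^*\ot x$,
$$r\phi(x)^2\le g(x^*\ot x)\le g(\one)+r(\phi(x)^2-1).$$
Thus $g(\one)=r$, and $D_t(y\ot H)=\phi(y)D_t(H)$ for all $y$ and $t$. So $y\ot F^tH$ is a maximizer, and comparing left derivatives shows that it is the largest one.
\end{proof}

Let $w(s)=\prod_{j\ge0}\max(1,s-j)$. This function is convex and nondecreasing. It equals $1$ for $s\le1$, and $w(s)=sw(s-1)$ for $s\ge1$. Note that $w(\g)$ is the bound in Theorem II.

\begin{thm}\label{t:bound}
We have $\g^k\le w(\g)\dim\DD(\one,A^k)$ for all $k$, and $\FPdim(\DD)\le w(\g)$.
\end{thm}
\begin{proof}
The proof has four steps.

(i) \emph{A sequence of subobjects.} For $i<j\le n$, let $P_{ij}$ be the endomorphism $\delta_i\mu_i\ot\id_{A^{n-j}}$ of $A^n$, where $\delta_i$ and $\mu_i$ are those of $A^{j-1}$. Give $A^n$ the braided tensor product algebra structure, so that $\mu_i$ is right multiplication by the $i$-th factor. Since
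$$(\mu_i\ot m)(1\ot c\ot1)(1\ot1\ot e)=(\mu_i\ot m)(1\ot e\ot1)=\delta_i\mu_i,$$
$P_{ij}$ is right multiplication by $e$ placed in the factors $i$ and $j$. Fix $k$, and let $E$ be the unital algebra generated by the $P_{ij}$ on $A^k$. Then $\dim E\le\dim\DD(\one,A^k)$.

For $n\le k$, regard the $n$-fold module $E^*\ot A^n$ as the object of linear maps $\xi:E\to A^n$. Let $H_n$ be the subobject defined by the equations
$$\xi(P_{ij}p)=P_{ij}\,\xi(p)\qquad(p\in E,\ i<j\le n).$$
Then $H_0=E^*\ot\one$ and $H_k\cong A^k$. By \eqref{eq:delta}, each $P_{ij}$ commutes with the last action, so $H_{n+1}$ is a stable subobject of $H_n\ot A$. Put
$$\Phi(H)=\phi(H)+\int_0^\infty w'(s)\,\phi(F^sH)\,ds.$$
We have $\Phi(H_0)=w(\g)\dim E$ and $\Phi(H_k)\ge\g^k$. For the first assertion it therefore suffices to prove $\Phi(H_{n+1})\le\Phi(H_n)$.

(ii) \emph{Two estimates.} Write $H=H_n$ and $H'=H_{n+1}$. Let $\res$ be the restriction of linear maps to $E_1=\sum_{i\le n}P_{i,n+1}E$. Put
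$$V=H\cap\ker(\res),\qquad V'=H'\cap(V\ot A),\qquad G^s=H'\cap(F^sH\ot A),$$
and for $s\ge0$ define
$$v(s)=\phi(F^sH\cap V),\qquad a(s)=\phi(G^s\cap V'),\qquad b(s)=\phi(G^s)-a(s).$$
The equations for $H'$ show that every $P_{i,n+1}$, hence every $\mu_i$, vanishes on $V'$. So $V'\subset Z_n(V)$ and $G^s\cap V'\subset Z_n(F^sH\cap V)$. Lemma \ref{l:HN}(iii) gives
\begin{equation}\label{eq:a}
a(s)\le sv(s)+\int_s^\infty v(t)\,dt.
\end{equation}
Choose a basis of $E_1$ consisting of elements of the form $P_{i,n+1}p$. Evaluation at such an element maps $H'$ into the image of $\delta_i$, on which $1\ot\e$ is monic by \eqref{eq:delta}. So $1\ot\e$ embeds $(\res\ot1)(G^s)\cong G^s/(G^s\cap V')$ in $\res(F^sH)$. Hence
\begin{equation}\label{eq:b}
b(s)\le\phi(F^sH)-v(s).
\end{equation}

(iii) \emph{Monotonicity of $\Phi$.} Let $t\ge0$, $N=F^tH'$ and $N_0=N\cap V'$. By Lemma \ref{l:HN}, $\lambda(A\ot N)=\lambda(F^t(A\ot H'))\subset N$, so $N$ is stable. Lemma \ref{l:kappa}(iii) gives $\kappa_{n+1}(N)\le\kappa_n(N)-\phi(N_0)$. For the first $n$ actions, the filtration of $H\ot A$ is $F^sH\ot A$, by Lemmas \ref{l:kappa}(ii) and \ref{l:HN}(ii). Therefore
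\begin{align*}
\kappa_n(N)&\le\int_0^\infty\phi(N\cap G^s)\,ds\\
&\le\int_0^\infty\Big(\min\{\phi(N_0),a(s)\}+\min\{\phi(N/N_0),b(s)\}\Big)ds\\
&\le(t+1)\phi(N_0)+\int_{t+1}^\infty a(s)\,ds+t\phi(N/N_0)+\int_t^\infty b(s)\,ds.
\end{align*}
It follows that
$$\int_t^\infty\phi(F^sH')\,ds=\kappa_{n+1}(N)-t\phi(N)\le\int_t^\infty\big(a(s+1)+b(s)\big)ds.$$
We integrate this against the positive measure $dw'(t)$ and add $\phi(H')=a(0)+b(0)$. The result is
$$\Phi(H')\le\Big(a(0)+\int_0^\infty w'(s-1)a(s)\,ds\Big)+\Big(b(0)+\int_0^\infty w'(s)b(s)\,ds\Big).$$
Put $\Theta=v(0)+\int_0^\infty w'(s)v(s)\,ds$. By \eqref{eq:b}, the second bracket is at most $\Phi(H)-\Theta$. By \eqref{eq:a} and a change in the order of integration, the first is at most
$$\int_0^\infty\big(w(s-1)+sw'(s-1)\big)v(s)\,ds=\int_0^1v(s)\,ds+\int_1^\infty w'(s)v(s)\,ds\le\Theta.$$
Thus $\Phi(H')\le\Phi(H)$.

(iv) \emph{Passage to the limit.} Let $P(x)$ be the projective cover of $x\in\irr(\DD)$. Tensoring with $A$ acts on the classes $P(x)$ by a primitive matrix, with the positive eigenvector $\sum_x\phi(x)P(x)$ \cite[\S6.1]{EGNO}. For a projective object $P$, the dimension of $\DD(P,\one)$ is the multiplicity of $P(\one)$ in $P$. So the Perron-Frobenius theorem gives
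$$\lim_{n\to\infty}\g^{-n}\dim\DD(P\ot A^n,\one)=\phi(P)/\FPdim(\DD).$$
Projective objects are injective, so by Proposition \ref{p:finite} some $A^k$ equals $P(\one)\oplus X$. Then $A^{kj}$ is the sum of a projective object and $X^{\ot j}$. Since $A$ is self-dual and $\dim\DD(y,\one)\le\phi(y)$ for all $y$, we obtain
$$\frac1{w(\g)}\le\limsup_{n\to\infty}\frac{\dim\DD(A^n,\one)}{\g^n}\le\frac1{\FPdim(\DD)}+\Big(\frac{\phi(X)}{\g^k}\Big)^j.$$
The last term tends to $0$ as $j\to\infty$.
\end{proof}

\section{Fusion actions of bimodules}

Unless stated otherwise, $A$ is now a condensable algebra of moderate growth in a ribbon tensor category $\CC$, and $\DD=\langle A\rangle$. By Proposition \ref{p:finite} and (F1), $A$ is simple. By (F2), $\GG$ is a finite tensor category with $\FPdim(\GG)=\FPdim(\DD)$. In this section we decompose $\GG$ into blocks and compute the action of each block on $A$.

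\subsection{Blocks}
Let $L=A\ot A$, with the multiplication $(m\ot m)(1\ot c\ot1)$. This algebra is separable, with separability element $(1\ot c^{-1}\ot1)(e\ot e)$. If $Y$ is an $A$-bimodule with left action $l$ and right action $r$, put $l'=r\,c_{A,Y}$. Then $l(1\ot l')$ makes $Y$ a left $L$-module, and this identifies $A$-bimodules with left $L$-modules. The regular module $L$ is $A\ot A$ with the outer actions.

Let $Q=\CC(\one,L)$. Left and right multiplication by $q\in Q$ both equal
\begin{equation}\label{eq:q}
(m\ot m)(1\ot q\ot1).
\end{equation}
So $Q$ is central in $L$. By (F1), $L=\prod_{i\in I}L_i$ with each $L_i$ simple. A nonzero central element of a simple algebra is invertible, so the units $f_i$ of the $L_i$ form a basis of $Q$. One of them is $f_0=e$, and $m$ identifies $L_0$ with $A$. Accordingly
$$\GG=\bigoplus_{i\in I}\GG_i,$$
where $\GG_i$ is the category of $L_i$-modules in $\DD$. The block $\GG_0$ consists of the bimodules with $l=l'$, as in the introduction.

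We regard a right $A$-module $Y$ as a bimodule by $l=r\,c_{Y,A}^{-1}$. The action of $e$ then gives a functorial decomposition of right modules
\begin{equation}\label{eq:local}
Y=Y^0\oplus Y^\perp,
\end{equation}
where $Y^0$ is local and $e$ vanishes on $Y^\perp$. If $r=r\,c_{A,Y}c_{Y,A}$ on $N\ot A$ for a subobject $N\subset Y$, then $e$ acts as the identity on $N$. So $Y^0$ is the largest subobject with this property.

\subsection{The action}
As $\theta_A=\id$ and $ce=e$, the pair $(\e m,e)$ gives both the left and the right duality of $A$ in the ribbon category $\CC$. In particular $\tr(g)=\e m(g\ot1)e$ for $g\in\CC(A,A)$.

\begin{defn}
For an $A$-bimodule $Y$ in $\CC$, let $\chi_Y:L\to\one$ be the partial trace over $Y$ of the action $L\ot Y\to Y$. The \emph{fusion action} of $Y$ on $A$ is
$$\rho(Y)=(1\ot\chi_Y)(e\ot1)\in\CC(A,A).$$
Equivalently, $\e m(1\ot\rho(Y))=\chi_Y$.
\end{defn}

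For right $A$-modules this is the operator of \cite[\S3]{DNRX}, and (i) below is proved as it is there.

\begin{prop}\label{p:rho}
Put $T_i=\rho(L_i)$.
\begin{enumeri}
\item $\rho$ induces an algebra homomorphism $K(\GG)\to\CC(A,A)$.
\item $T_i=(1\ot\e m)(f_i\ot1)$. The $T_i$ form a basis of $\CC(A,A)$, and $\tr(T_i)=\delta_{i,0}\,d(A)$.
\item $\CC(L_i,\one)$ is spanned by $\chi_{L_i}\neq0$, which is the restriction of $\e\ot\e$. Every $L_i$-module $Y$ in $\CC$ satisfies $d(L_i)\rho(Y)=d(Y)T_i$.
\end{enumeri}
\end{prop}
\begin{proof}
(i) The map $Y\mapsto\chi_Y$ is additive on exact sequences, and $\chi_A=\e m$. The bimodule $Y\ot_AY'$ is the image of the idempotent $(r\ot l)(1\ot e\ot1)$ on $Y\ot Y'$. Compose this idempotent with the action of $L$, and take the trace over $Y'$. The result is $l(1\ot l')(1\ot\rho(Y')\ot1):L\ot Y\to Y$. Hence $\chi_{Y\ot_AY'}=\chi_Y(1\ot\rho(Y'))$, and $\rho$ is multiplicative.

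(ii) Tracing out the two factors in turn gives $\chi_L=\e\ot\e$. By \eqref{eq:q}, $\chi_{L_i}=(\e m\ot\e m)(1\ot f_i\ot1)$, which is the formula for $T_i$. So $T_i$ corresponds to $f_i$ under the isomorphism $g\mapsto(g\ot1)e$ from $\CC(A,A)$ to $Q$. Also $\tr(T_i)=\e mf_i$, and $mf_i=\delta_{i,0}u$.

(iii) By (ii), the $\chi_{L_i}$ form a basis of $\CC(L,\one)$. So $\chi_Y$ is a multiple of $\chi_{L_i}$, and we evaluate both on the unit of $L$.
\end{proof}

\section{Schur-Weyl duality}

We now prove that $A$ is a semisimple object, and deduce Theorem I. The next proposition is the step that depends on the characteristic being zero.

\begin{prop}\label{p:pos}
We have $d(A)\ge1$, and $d(L_i)\ge0$ for all $i\in I$.
\end{prop}
\begin{proof}
Let $\alpha:\DD\to\DD_A$ be the tensor functor $x\mapsto x\ot A$. The braiding lifts it to a braided functor $\DD\to Z(\DD_A)$. The multiplication of $A$ is an algebra homomorphism $\pi:\alpha(A)\to\one$ in $\DD_A$. The naturality of the half-braiding of $\alpha(x)$ gives
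\begin{equation}\label{eq:pi}
(\pi\ot1)\alpha(c_{x,A})=1\ot\pi.
\end{equation}

We first check that $\DD_A$ is spherical, which needs an argument because we do not yet know that $d(A)\neq0$. The functor $\alpha$ transports the left and right dualities of $\DD$ to the free modules. They define a pivotal structure if the two duals of every morphism agree. Every morphism $\alpha(x)\to\alpha(y)$ has the form $(1\ot\pi)\alpha(g)$ with $g:x\to y\ot A$, so it suffices to consider $\pi$. Its two duals are $(\pi\ot1)\alpha(e)$ and $(1\ot\pi)\alpha(e)$, and they agree by \eqref{eq:pi} and $ce=e$. Call this morphism $z$.

Now let $y=x$. The left trace of $(1\ot\pi)\alpha(g)$ is $\pi\alpha(g_1)$, where $g_1:\one\to A$ is the left partial trace of $g$ over $x$. By \eqref{eq:pi}, the right trace is $\pi\alpha(g_2)$, where $g_2$ is the right partial trace of $c_{x,A}\,g$. The ribbon diagrams for $g_1$ and $g_2$ are isotopic, so the two traces agree. Every $A$-module is a summand of a free one. Hence $\DD_A$ is spherical, and $\alpha$ preserves dimensions.

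Let $\ol{\DD_A}$ be the semisimplification. Half-braidings descend to it, so $\ol{\alpha(A)}$ is an \'etale algebra of moderate growth in the braided tensor category $Z(\ol{\DD_A})$. The Casimir property and the two formulas for $z$ show that $z$ is a central idempotent of $\alpha(A)$ which splits $\pi$. Thus $\alpha(A)=\one\times S$ for a separable algebra $S$, and in particular $\ol{\alpha(A)}\ne0$. By Proposition \ref{p:finite}, $\ol{\alpha(A)}$ generates a fusion subcategory $\FF$ of $\ol{\DD_A}$.

We finish as in \cite[Thm.~2.3]{ENO}. If $R$ is a separable algebra in $\FF$, then $\FF_R$ is semisimple. So the matrix with entries
$$[x\ot R:y]=\dim\FF_R(y\ot R,x\ot R),\qquad x,y\in\irr(\FF),$$
is positive semidefinite. It has the eigenvector $(d(y))_y$ with eigenvalue $d(R)$, whence $d(R)\ge0$. The choices $R=\ol S$ and $R=\ol{\alpha(L_i)}$ give $d(A)-1\ge0$ and $d(L_i)\ge0$.
\end{proof}

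To see that $d(L_i)\neq0$, we use the \emph{left center} $C$ of $L$ (cf. \cite{FFRS}). It is the largest subobject such that $m_Lc_{L,L}=m_L$ on $C\ot L$, where $m_L$ is the multiplication. It is a commutative subalgebra containing $Q$ and $\one\ot A$. Put $C_i=Cf_i$.

\begin{prop}\label{p:center}
Regard $L$ as the free right $A$-module $\alpha(A)$. Then $C_i$ is the local summand $L_i^0$ of $L_i$, and it is a connected \'etale algebra in $\DD$.
\end{prop}
\begin{proof}
The condition defining $C$ can be tested against the generators $A\ot\one$ and $\one\ot A$ of $L$. Against the first it always holds, because $mc=m$. Against the second it reads $r=r\,c_{A,L}c_{L,A}$. So $C=L^0$ and $C_i=L_i^0$.

If $J$ is an ideal of $C$, then $JL=LJ$ is an ideal of $L$ with $(JL)^n=J^nL$. By (F1), $C$ is a product of simple algebras. As $\CC(\one,C)=Q$, each $C_i$ is simple and connected.

The map $\e\ot1:L\to A$ is $A$-linear, so it vanishes on $L^\perp$. Hence the nonzero functional $\chi_{L_i}$ vanishes on $L_i^\perp$ and is nonzero on $C_i$. By Lemma \ref{l:frob}(ii), $C_i$ is a Frobenius algebra whose copairing $e'$ satisfies $ce'=e'$. The product of the two factors of $e'$ is $\nu f_i$ for a scalar $\nu$, and it remains to prove that $\nu\ne0$.

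To lighten the notation, write $R=L_i$ and $Z=C_i$. Let $\Delta':Z\to Z\ot Z$ be the comultiplication given by $e'$. Since it has a counit, the sequence of $Z$-bimodules
$$0\longrightarrow Z\xrightarrow{\ \Delta'\ }Z\ot Z\xrightarrow{\Delta'\ot1-1\ot\Delta'}Z\ot Z\ot Z$$
is exact. By (F2) it remains exact after we apply $R\ot_Z-\ot_ZR$. Thus the image of
$$\iota=(m_R\ot m_R)(1\ot e'\ot1):R\ot R\to R\ot R$$
is the kernel of $\delta^r\ot1-1\ot\delta^l$, where
$$\delta^r=(m_R\ot1)(1\ot e'):R\to R\ot Z,\qquad \delta^l=(1\ot m_R)(e'\ot1):R\to Z\ot R.$$

We claim that a separability element $e_R$ of $R$ lies in this kernel. Using $m_Rc_{Z,R}=m_R$ and $ce'=e'$, we find
$$\delta^r=(m_R\ot1)(1\ot c_{Z,R})(e'\ot1)=c_{Z,R}\,\delta^l.$$
Let $\Delta_R=(m_R\ot1)(1\ot e_R)=(1\ot m_R)(e_R\ot1)$. Then
\begin{align*}
(\delta^r\ot1)e_R&=(c_{Z,R}\ot1)(1\ot\Delta_R)e',\\
(1\ot\delta^l)e_R&=(1\ot c_{Z,R}^{-1})(\Delta_R\ot1)e'.
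\end{align*}
These agree, because $(\Delta_R\ot1)e'=(\Delta_R\ot1)ce'=c_{Z,R\ot R}(1\ot\Delta_R)e'$. So $e_R$ factors through the image of $\iota$. Since $m_R\iota=\nu m_R$ and $m_Re_R=f_i\neq0$, we conclude that $\nu\neq0$.
\end{proof}

\begin{cor}\label{c:trace}
We have $d(L_i)>0$ for all $i\in I$. The form $(g,h)\mapsto\tr(hg)$ on $\CC(A,A)$ is nondegenerate, and $\CC(A,A)$ is a semisimple algebra.
\end{cor}
\begin{proof}
Lemma \ref{l:cover} and Proposition \ref{p:pos}, applied to $C_i$, show that the scalar $\e u$ of $C_i$ is nonzero. So the unit of $C_i$ splits. As $C_i$ is a summand of $L_i$, the map $f_i:\one\to L_i$ splits as well. By Proposition \ref{p:rho}(iii), $d(L_i)=\chi_{L_i}f_i\ne0$, and so $d(L_i)>0$.

In particular, the composition pairing between $\CC(L,\one)$ and $Q$ is nondegenerate. Given $g\neq0$, choose $\chi\in\CC(L,\one)$ with $\chi(g\ot1)e\ne0$, and write $\chi=\e m(h\ot1)$. Then $\tr(hg)\neq0$. So $hg$ is not nilpotent, and $g$ is not in the Jacobson radical.
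\end{proof}

\begin{thm}[Complete reducibility]\label{t:ss}
Every \'etale algebra $A$ of moderate growth in a braided tensor category over $\BC$ is a semisimple object.
\end{thm}
\begin{proof}
We use induction on an integer $n\ge\g(A)$. If $n=0$, then $A=0$. By Proposition \ref{p:finite} and (F1), we may assume that $A$ is connected. By Lemma \ref{l:cover}, we may assume that it is condensable.

Each $C_i$ is a commutative separable algebra which receives a homomorphism from $A$. It is therefore an \'etale algebra in the braided finite tensor category $\DD_A^0$, a separability element being the image of its own in $C_i\ot_AC_i$ (cf. \cite[\S3.6]{DMNO}). The object $\alpha(A)=\bigoplus_iL_i$ of $\DD_A$ has Frobenius-Perron dimension $\g(A)$, and $C_0=L_0$ is the unit object. So for $i\ne0$, the growth rate of $C_i$ in $\DD_A^0$ is at most $n-1$. By induction, $C=\alpha(A)^0$ is a semisimple $A$-module.

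Let $x\subset A$ be a simple subobject. The multiplication $\alpha(x)\to A$ is nonzero. By the functoriality of \eqref{eq:local}, it is nonzero on $\alpha(x)^0\subset C$. So the simple module $A$ is a quotient of the semisimple module $\alpha(x)^0$, and hence a submodule of it. Thus
$$\DD(A,x)\cong\DD(\one,x\ot A)\cong\DD_A(A,\alpha(x))\neq0,$$
and $x$ is the image of an endomorphism $g$ of $A$. By Corollary \ref{c:trace}, $g=ghg$ for some $h$. So $x$ is the image of the idempotent $gh$. An object of finite length whose simple subobjects are all direct summands is semisimple.
\end{proof}

\begin{proof}[Proof of Theorem {\rm I}]
(i) This is Proposition \ref{p:pos} together with Theorem \ref{t:ss}.

(ii) By (i), $\CC(A,A)=\prod_x\operatorname{End}_\BC(W_x)$, and $\rho$ is surjective by Proposition \ref{p:rho}(ii).

(iii) As $L$ is separable, $\GG$ is semisimple. It is spherical with dimension function $d_A$, since $A$ is a symmetric special Frobenius algebra. By Proposition \ref{p:rho}, $\rho(e_\one)=\id$, and $\tr\rho(Y)$ is the dimension in $\CC$ of the $\GG_0$-component of $Y$.

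Let $Y,Y'\in\irr(\GG_i)$. The product $Ye_\one$ is supported on $\GG_i$, and the coefficient of $Y'$ in it is
$$\frac{\tr\big(\rho(Y^*)\rho(Y')\big)}{d(A)\dim(\GG_0)}=d(Y')\,\frac{\tr\big(\rho(Y^*)T_i\big)}{d(L_i)\,d(A)\dim(\GG_0)}.$$
So $Ye_\one$ is a multiple of $\sum_{Y'\in\irr(\GG_i)}d(Y')Y'$, and $\dim K(\GG)e_\one\le|I|$. Since $\rho$ maps $K(\GG)e_\one$ onto $\CC(A,A)$, which has dimension $|I|$, we get $\ker\rho=K(\GG)(1-e_\one)$. This is a two-sided ideal of the semisimple algebra $K(\GG)$, so its right identity $1-e_\one$ is central.

(iv) By Corollary \ref{c:trace}, $A$ has no nonzero negligible endomorphism. So $A$ and $\ol A$ have the same endomorphism algebra. The algebra $\ol A$ is condensable with $\g(\ol A)\le\g(A)$, and we apply (ii) and (iii) to it.
\end{proof}

\begin{rmk}
Let $\CC$ be a modular fusion category. Each simple $Y\in\CC_A$ is a module over one $L_i$, so $\rho(Y)$ is a nonzero multiple of $T_i$. Every $i$ occurs, by \cite[Thm.~I]{DNRX}. Hence the simple objects of $\CC_A$ and of $\GG$ act on $A$ by the same operators, up to scalars.
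\end{rmk}

\section{Galois correspondence by invariants}

In this section we prove Theorems II and III. For $J\subset I$, we write $\GG_J$, $L_J$ and $f_J$ for the sums of the $\GG_i$, $L_i$ and $f_i$ over $i\in J$.

\begin{lem}\label{l:blocks}
Let $\BB\supset\GG_0$ be a full subcategory of $\GG$ closed under subquotients, direct sums and $\ot_A$. Then $\BB=\GG_J$ for some $J$. It is a tensor subcategory, and $\BB\ot_A\GG_{I\setminus J}\subset\GG_{I\setminus J}$.
\end{lem}
\begin{proof}
If $Y\in\BB$ and $x\in\DD$, then the $L$-module $Y\ot x=Y\ot_A(A\ot x)$ lies in $\BB$, because $A\ot x\in\GG_0$. By (F2), $\BB$ contains every block that it meets nontrivially.

Let $R$ be the regular element of $K(\GG)$. Its coefficients are positive, and $YR=\FPdim(Y)R$. Write $R=R'+R''$, with $R'$ supported on $\GG_J$ and $R''$ on $\GG_{I\setminus J}$. For $Y\in\BB$, the $\GG_J$-part of $YR''$ is $\FPdim(Y)R'-YR'$. It has nonnegative coefficients and Frobenius-Perron dimension zero, so it vanishes. This proves the last assertion. Since $\one$ occurs in $Y\ot_AY^*$, it also shows that $Y^*\in\BB$ for every simple $Y\in\BB$.
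\end{proof}

For a subobject $B\subset A$, let $\GG^B$ be the category of those $Y\in\GG$ for which $l=l'$ on $B\ot Y$. By Lemma \ref{l:blocks}, it is a tensor subcategory containing $\GG_0$.

\begin{prop}\label{p:inv}
Let $\BB=\GG_J$ be a tensor subcategory containing $\GG_0$. Then $A^\BB$ is the largest subobject $B\subset A$ with $\BB\subset\GG^B$. It is a subalgebra, and
\begin{equation}\label{eq:index}
d(A^\BB)\,d(L_J)=d(A)^2.
\end{equation}
\end{prop}
\begin{proof}
Let $B$ be this largest subobject. It is the equalizer of the two algebra maps $A\to L_J$, so it is a subalgebra.

Let $Y\in\BB$. Since $\CC(A,\one)=\BC\e$, we have $\chi_Y(1\ot u)=d_A(Y)\e$. On $A\ot B$ we therefore get $\chi_Y=\chi_Y(m\ot u)=d_A(Y)\e m$. So $B\subset A^\BB$.

Next we show that the image of $T=\rho(L_J)$ lies in $B$. By Lemma \ref{l:blocks}, the $\GG_J$-component of $Y\ot_AL=Y\ot A$ is $Y\ot_AL_J$. So the action of $f_J$ on this bimodule is $1\ot_Af_J$. Composing both maps with $1\ot u$ gives
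$$(l\ot1)(1\ot c_{A,Y})(f_J\ot1)=(r\ot1)(1\ot f_J)=(l'\ot1)(1\ot c_{A,Y})(f_J\ot1).$$
We pair the last factor with $A$ by $\e m$ and use Proposition \ref{p:rho}(ii). This gives $l(T\ot1)=l'(T\ot1)$, as required.

On $A^\BB$, the map $T$ is the scalar $d_A(L_J)$, which is positive by Corollary \ref{c:trace}. Hence $A^\BB\subset T(A)\subset B\subset A^\BB$, and $T/d_A(L_J)$ is a projection onto $A^\BB$. Since $\tr(T)=d(A)$, \eqref{eq:index} follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm II}]
(i) We have seen that $\GG$ is finite with $\FPdim(\GG)=\FPdim(\DD)$, so Theorem \ref{t:bound} gives the bound. It is attained in Subsection \ref{ss:groups}.

(ii) The maps $\BB\mapsto A^\BB$ and $B\mapsto\GG^B$ reverse inclusions. We show that they are mutually inverse.

Let $\BB=\GG_J$, $B=A^\BB$ and $\GG^B=\GG_{J'}$. Proposition \ref{p:inv} gives $J\subset J'$ and $A^{\GG^B}=B$. By \eqref{eq:index}, $d(L_J)=d(L_{J'})$. Every $d(L_i)$ is positive, so $J=J'$.

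Conversely, let $B$ be any subalgebra of $A$. A nilpotent ideal of $B$ generates a nilpotent ideal of $A$. So $B$ is exact by (F1) (cf. \cite[Prop.~5.6]{OU}), and being connected, it is simple. The bimodule $A\ot_BA$ lies in $\GG^B$. Hence the two canonical maps $A\to A\ot_BA$ agree on $B'=A^{\GG^B}\supset B$. Follow them by the projection to $(A/B)\ot_BA$. One composite is zero, and the other has kernel $B$, by the exactness of $\ot_B$. Thus $B'=B$.

By \eqref{eq:index}, $d(B)\ne0$, so $B$ is condensable by Lemma \ref{l:frob}. The equalities $\GG^A=\GG_0$ and $\GG^\one=\GG$ give the two extreme cases. If $\DD$ is semisimple, adjunction gives
$$\sum_{x\in\irr(\DD)}d(x)\,(L_J\ot x)=\sum_{Y\in\irr(\GG_J)}d(Y)\,Y$$
in $K(\GG)$. Taking dimensions, we find $\dim(\GG_J)=\dim(\DD)\,d(L_J)/d(A)^2$. Together with \eqref{eq:index}, this proves the dimension formula.
\end{proof}

\begin{proof}[Proof of Theorem {\rm III}]
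By \cite{HKL,CKM}, $A$ is a commutative algebra in $\CC$ with trivial twist. Its ideals are the ideals of the VOA, and its subalgebras are the subVOAs containing $U$. So $A$ is simple, and it is condensable by Lemma \ref{l:frob}.

If $\CC$ has finitely many simple objects, then $A$ has moderate growth. In the other case, the length of a module $M$ is at most $\dim M/C_1(M)$. This number is submultiplicative under the tensor product, by Nahm's inequality as proved in \cite{Hu}. So $A$ again has moderate growth, and Theorems I and II apply.
\end{proof}

\section{Examples}\label{s:ex}

The examples below show that the bound and the hypotheses cannot be improved. We end with the question that we have left open.

\subsection{Finite groups}\label{ss:groups}
Let a finite group $G$ act faithfully on $G/H$, and let $A\in\Rep(G)$ be the algebra of functions on $G/H$. Then $\langle A\rangle=\Rep(G)$, $\g(A)=[G:H]$ and $\FPdim(\GG)=|G|$. The blocks of $\GG$ are indexed by the double cosets of $H$, and the $T_i$ are the Hecke operators. For $H=1$ we obtain $\GG=\operatorname{Vec}_G$ and the usual action of $G$. For $G=S_n$ and $H=S_{n-1}$ we obtain $\g(A)=n$ and $\FPdim(\GG)=n!$.

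\subsection{The hypotheses of Theorem \ref{t:ss}}
Each of the following algebras satisfies all the hypotheses but one, and is not a semisimple object.
\begin{enumeri}
\item \emph{Separability.} The function algebra of the odd additive supergroup is a simple commutative algebra in the category of its representations. It is a nonsplit extension of two simple objects.
\item \emph{Commutativity.} Let $V$ be the simple $4$-dimensional module of the small quantum group $u_q(\mathfrak{sl}_2)$ at a primitive fifth root of unity. Since $d(V)\ne0$, the algebra $V\ot V^*$ is separable. It has a nonsimple indecomposable projective summand.
\item \emph{Moderate growth.} In the abelian envelope of Deligne's category $\Rep(S_0)$ \cite{CO}, the generating object is a connected \'etale algebra. Its endomorphism algebra is $\BC[t]/(t^2)$.
\item \emph{Characteristic zero.} In characteristic $p$, the function algebra of $\mathbb{Z}/p$ is \'etale in $\Rep(\mathbb{Z}/p)$. It is indecomposable of length $p$.
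\end{enumeri}

\subsection{Semisimplicity of \texorpdfstring{$\langle A\rangle$}{the generated category}}\label{ss:open}
Theorem \ref{t:ss} concerns $A$ and not its tensor powers. We have not decided whether $\langle A\rangle$, and with it $\GG$, is always a fusion category, and we know of no counterexample over $\BC$. This is why Theorem I(iv) passes to $\ol A$. The answer is positive when $\CC$ is semisimple, and also in the following case.

\begin{prop}
Let $A$ be as in Theorem {\rm I}. If $d(A)$ is an algebraic conjugate of $\g(A)$, then $\langle A\rangle$ and $\GG$ are fusion categories.
\end{prop}
\begin{proof}
Choose a field automorphism $\sigma$ of $\BC$ with $\sigma(d(A))=\FPdim(A)$. Then $\sigma\circ d$ and $\FPdim$ are eigenvectors of the irreducible matrix $([A\ot x:y])_{x,y}$ for its Perron-Frobenius eigenvalue. They agree at $\one$, so they are equal. Hence a nonzero projective object $P$ of $\langle A\rangle$ has $d(P)\neq0$. Then $\one$ is a summand of the projective object $P\ot P^*$, and $\langle A\rangle$ is semisimple.
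\end{proof}

\end{document}
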